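\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tr}{T^{\mathrm{reg}}}
\newcommand{\Sh}{\Sigma_{\mathrm h}}
\newcommand{\wh}{\widehat}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\rko}{\R^k\smallsetminus\{0\}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Summation and the Poisson formula without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nori gave an algebraic meaning to certain divergent series indexed by $\Z^k$, and proved the Poisson formula for them when the summand is $C^\infty$ away from the origin. We ask how much smoothness is needed. For homogeneous functions of degree $-s$, with $\sigma=\operatorname{Re}s$, continuity is enough if $\sigma(k-\sigma)<k$: the formula holds as soon as Nori's recipe defines both sides. This covers every $s$ when $k\le3$. If $\sigma(k-\sigma)>k$, which occurs from $k=5$ on, the two sides can be defined and unequal. For all degrees, and without homogeneity, we also find the exact Sobolev exponents that guarantee the conclusions of Nori's main theorem.
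\end{abstract}
\maketitle

\section{Introduction}
The main result of Nori's paper \cite{N} is a Poisson formula for divergent series. We recall his notions of summability in \S1.1. Theorem \ref{A} in \S1.2 says when the smoothness hypothesis in that formula can be dropped altogether. Theorem \ref{B} in \S1.3 replaces the hypothesis by the least possible number of derivatives. Throughout, $k\ge2$, $\sigma=\operatorname{Re}s$, $e(t)=\exp(2\pi it)$, and $\wh h(y)=\int h(x)e(x\cdot y)\,dx$.

\subsection{Summable homogeneous functions}
A series $\sum_{n\in\Z^k}a(n)$ is \emph{t-summable} if $c*a\in\ell^1$ for some finitely supported $c$ with $\sum c\ne0$. Its sum is then $\sum(c*a)/\sum c$. Let $D=(\R^k\smallsetminus\Z^k)\cup\{0\}$. To a function $f$ on $\rko$ we attach the series
\[F_f(x,y)=\sum_{0\ne n\in\Z^k}f(x+n)e(n\cdot y)\qquad(x\in D,\ y\notin\Z^k).\]
Suppose that $f$ is homogeneous of degree $-s$, that is, $f(tx)=t^{-s}f(x)$ for $t>0$. We call $f$ \emph{summable} if it is continuous and $F_f(0,y)$ is t-summable for every $y\notin\Z^k$. When $s\neq k$, the recipe of \cite[\S1.2]{N} then gives $\sum_{n\ne0}f(n)$ the \emph{h-sum}
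\begin{equation}\label{hsum}
\Sh f=(N^{k-s}-1)^{-1}\sum_{0\ne\mu\in N^{-1}\Z^k/\Z^k}F_f(0,\mu),
\end{equation}
where $N$ is any natural number with $N^{k-s}\ne1$.

\subsection{The Poisson formula}
For a tempered distribution $u$, we write $f$ and $\wh f$ for the restrictions of $u$ and $\wh u$ to $\rko$. By \cite[Theorem 5.8]{N} we have the distributions
\begin{gather*}
Tu(x,y)=\sum_nu(x+n)e(n\cdot y)=\sum_m\wh u(y+m)e(-x\cdot(y+m)),\\
\Tr u=Tu-u(x)-e(-x\cdot y)\wh u(y).
\end{gather*}
Nori's class $\HH$ consists of those $u$ for which $f$ is $C^\infty$ and all the functions $|x|^{|\alpha|}\partial^\alpha f$ are $O$ of one power of $|x|$ at $0$ and of one power at $\infty$. His main theorem \cite[Theorem 6.6]{N} states that for $u\in\HH$ the distribution $\Tr u$ is $C^\infty$ on $D\times D$, and that
\begin{align}
\Tr u(x,y)&=F_f(x,y)-e(-x\cdot y)\wh f(y)&&(x\in D,\ y\notin\Z^k),\label{Pa}\\
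\Tr u(x,y)&=e(-x\cdot y)F_{\wh f}(y,-x)-f(x)&&(x\notin\Z^k,\ y\in D),\label{Pb}
\end{align}
both series being t-summable. For homogeneous $u$ he deduces $\Sh f=\Tr u(0,0)=\Sh\wh f$ \cite[Theorem 1.2]{N}.

The equation $\Sh f=\Sh\wh f$ makes sense whenever $f$ and $\wh f$ are summable, and one would like it to hold under that hypothesis alone. Whether it does depends on $k$ and $\sigma$.

\begin{thm}\label{A}
Consider the distributions $u$ on $\R^k$, homogeneous of degree $-s$, for which $f$ and $\wh f$ are summable.
\begin{enumerate}
\item Let $\sigma(k-\sigma)<k$. For every such $u$, the distribution $\Tr u$ is continuous on $D\times D$, and each of \eqref{Pa}, \eqref{Pb} holds wherever its series is t-summable. If $s\ne0,k$, then
\[\Sh f=\Tr u(0,0)=\Sh\wh f.\]
\item Let $\sigma(k-\sigma)>k$. Then there is such a $u$ with $\Sh f\ne\Sh\wh f$.
\end{enumerate}
\end{thm}

For $k=2,3$, part (1) applies to all $s$. For $k=4$ it applies off the line $\sigma=2$. For $k\ge5$, part (2) applies in the strip $|2\sigma-k|<\sqrt{k^2-4k}$. The case $\sigma(k-\sigma)=k$ is left open.

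That the Poisson formula can fail when both sides converge was discovered by Katznelson \cite{K}, and the telescoping in \S5 follows the pattern of his example. On the line, Kahane and Lemari\'e-Rieusset \cite{KL} showed among other things that $|x|^\alpha h,\ |y|^\beta\wh h\in L^1$ (with $\alpha,\beta>0$) implies the formula if $\alpha\beta>1$, but not if $\alpha\beta<1$. Saucedo and Tikhonov \cite{ST} settled the borderline cases. Our condition has a similar shape, since it reads $(\sigma-1)(k-\sigma-1)<1$. Those results, however, concern integrable functions, and a nonzero homogeneous function is never integrable.

\subsection{Finite smoothness}
We now allow every $\sigma$, drop homogeneity, and make t-summability part of the conclusion. Let $E=\sum x_i\partial_i$, and let $B^\tau_{p,q}$ be the Besov spaces \cite{T}. For $\tau>0$, $1\le p\le\infty$ and $\sigma\in\R$, let $\HH^\tau_p(\sigma)$ be the space of distributions $u$ with the following property: for every $j\ge0$ and every test function $\eta$ on $\rko$, the $B^\tau_{p,\infty}$ norm of $\eta(x)(E^ju)(Rx)$ is $O(R^{-\sigma})$ for $R\ge1$, and $O$ of some power of $R$ for $R\le1$. If $f$ is homogeneous of degree $-s$, this says only that $f$ is locally in $B^\tau_{p,\infty}$. For integers $\nu\ge0$ put
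\begin{align*}
\tau_\nu&=\max\Big\{\nu+\frac{k-1}p,\ \ \frac{k-1}k(k+\nu-\sigma),\ \ k+\nu-\sigma-1+\frac1p\Big\},\\
\tau_*&=\max\Big\{k-\sigma,\ \ \frac k2,\ \ 1+\frac{k-2}p\Big\}.
\end{align*}
Note that $\tau_*\ge\tau_0$.

\begin{thm}\label{B}
Let $u\in\HH_p^\tau(\sigma)$.
\begin{enumerate}
\item If $\tau>\tau_\nu$, then $\Tr u$ is $C^\nu$ on $D\times D$.
\item If $\tau>\tau_*$, then $f$ and $\wh f$ are continuous, the series in \eqref{Pa} and \eqref{Pb} are t-summable on the whole of their domains, and both identities hold.
\item Both bounds are sharp. Let $q>1$ and $\operatorname{Re}s=\sigma$. If $\tau=\tau_\nu>0$ (resp.\ $\tau=\tau_*$), the conclusion of \emph{(1)} (resp.\ \emph{(2)}) fails for some $u$ whose restriction $f$ is homogeneous of degree $-s$ and locally in $B^\tau_{p,q}$.
\end{enumerate}
\end{thm}

Every $u\in\HH$ lies in $\HH^\tau_\infty(\sigma)$ for one $\sigma$ and all $\tau$, so Theorem \ref{B} contains \cite[Theorem 6.6]{N}. For $1<p<\infty$ we have $B^\tau_{p,\min(p,2)}\subset W^{\tau,p}\subset B^\tau_{p,\infty}$. On the Sobolev scale the inequalities in (1) and (2) are therefore necessary and sufficient.

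The regularized sums of $|x|^{-s}$ and $x^\alpha|x|^{-s}$ have been studied in detail by Buchheit and Ke{\ss}ler \cite{BK} and by Buchheit and Busse \cite{BB}; these summands are analytic off the origin. The functional $f\mapsto\Sh f$ is an automorphic distribution of Eisenstein type. For $\mathrm{SL}_2$, the regularity of automorphic distributions is the subject of work by Bernstein and Reznikov \cite{BR} and by Schmid (see \cite{MS}), which is the closest in spirit to part (1).

\subsection{}
In \S2 we extract some regularity from t-summability. In \S3 we cut functions into tubes and count lattice points in them. The two parts of Theorem \ref{A} are proved in \S4 and \S5, and Theorem \ref{B} in \S6.

We write $z^\circ=z/|z|$, and $S$ is the unit sphere with its invariant probability measure. Sums over $\lambda,R,r,\rho$ run through powers of $2$, and $\lambda\ge1$. The letter $L$ denotes a large integer. In all estimates $(x,y)$ stays in a compact subset of $D\times D$. We fix a smooth radial $\phi$ with $0\le\phi\le1$, equal to $1$ on $|x|\le\frac12$ and to $0$ on $|x|\ge1$. We put $\eta(x)=\phi(x/2)-\phi(x)$ and $\eta_R=\eta(\cdot/R)$, so that $\phi+\sum_{R\ge1}\eta_R=1$.

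\section{t-summability and the Wiener algebra}
Let $\Delta_ia(n)=a(n)-a(n-e_i)$ and $\|a\|_{(l)}=\sum_i\|\Delta_i^la\|_{\ell^1}$. If $\|a\|_{(l)}<\infty$, then $\sum a(n)e(n\cdot y)$ is t-summable for $y\notin\Z^k$, with sum $O_y(\|a\|_{(l)})$; see \cite[Lemma 3.2]{N}. The definition of $\Tr$ gives
\begin{gather}
\Tr\wh u(y,-x)=e(x\cdot y)\,\Tr u(x,y),\label{sym}\\
\Tr(\partial_ju)=\partial_{x_j}\Tr u,\qquad \Tr(x_ju)=\big(x_j+\tfrac1{2\pi i}\partial_{y_j}\big)\Tr u.\label{weyl}
\end{gather}
It also shows that $\Tr(\phi u)$ is continuous on $D\times D$ whenever $f$ is continuous.

\begin{lem}\label{ident}
Suppose that $f$ and $\wh f$ are continuous and of polynomial growth at infinity, and that $\Tr u$ is continuous on $D\times D$. Then each of \eqref{Pa}, \eqref{Pb} holds wherever its series is t-summable. If also $u$ is homogeneous of degree $-s\ne-k$ and $f$ is summable, then $\Sh f=\Tr u(0,0)$.
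\end{lem}
\begin{proof}
The periodic distribution $\Theta_x(y)=\sum_{n\ne0}f(x+n)e(n\cdot y)$ depends continuously on $x\in D$, and it represents $Tu-u(x)$. So for every $x\in D$ it agrees off $\Z^k$ with the continuous function $\Tr u(x,y)+e(-x\cdot y)\wh f(y)$. To say that $F_f(x,y_0)$ is t-summable is to say that $P\Theta_x$ has an absolutely convergent Fourier series for some trigonometric polynomial $P$ with $P(y_0)\ne0$. The sum is then $(P\Theta_x)(y_0)/P(y_0)$. This proves \eqref{Pa}, and \eqref{Pb} follows from \eqref{sym}.

For homogeneous $u$ we have Nori's dilation identity
\begin{equation}\label{hecke}
\sum_{\mu\in N^{-1}\Z^k/\Z^k}\Theta_0(y+\mu)=N^{k-s}\Theta_0(Ny).
\end{equation}
Subtract $\wh f(y)=N^{k-s}\wh f(Ny)$ and let $y\to0$.
\end{proof}

Let $\A$ be the Wiener algebra of $\R^k$. Its norm $\|h\|_\A=\|\wh h\|_1$ is invariant under dilations.

\begin{lem}\label{wiener}
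Let $u$ be homogeneous of degree $-s$, with $\sigma<k$. If $f$ is summable, then $\wh f$ is locally in $\A$.
\end{lem}
\begin{proof}
Dividing $P\Theta_0$ by $P$, we see that $\Theta_0$ is locally in $\A$ off $\Z^k$. Take $N=2$ in \eqref{hecke}. The sum $J(y)$ of the terms with $\mu\ne0$ is locally in $\A$ on $|y|<\frac12$. Iteration gives
\[\Theta_0(y)=2^{j(s-k)}\Theta_0(2^{-j}y)+\sum_{i=1}^j2^{i(s-k)}J(2^{-i}y).\]
The first term on the right is the Fourier transform of $2^{-jk}\sum_{n\ne0}f(2^{-j}n)\delta_{2^{-j}n}$. Since $f$ is continuous and $\sigma<k$, these Riemann sums tend to $u$ as tempered distributions. The second term converges locally in $\A$ on $|y|<\frac12$, again because $\sigma<k$. Hence $\wh u$ is locally in $\A$ on $0<|y|<\frac12$, and by homogeneity on $\rko$.
\end{proof}

\section{Lattice points in tubes}
\subsection{Counting}
We use the following classical facts (\cite[Chapter VIII]{C}, \cite[\S3.5]{TV}). A symmetric convex body $C$ with successive minima $\mu_i$ contains $\asymp\prod\max(1,1/\mu_i)$ lattice points, and a translate of $C$ contains at most a constant times as many. Moreover $\prod\mu_i\asymp1/\operatorname{vol}C$ for a lattice of covolume $1$, and the polar body has minima $\asymp1/\mu_{k+1-i}$. In particular, if the lattice points of $C$ span the space, their number is $\asymp\operatorname{vol}C$.

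For $\theta\in S$ and a given $\lambda$, let $N_\theta(R)$ and $N^*_\theta(R)$ count the points of $\Z^k$ in the tube and the slab
\[\mathcal T_\theta(R)=\{|z|\le R,\ |z\wedge\theta|\le R/\lambda\},\qquad \mathcal S_\theta(R)=\{|z|\le R,\ |z\cdot\theta|\le R/\lambda\}.\]
Put $V(R)=R^k\lambda^{1-k}$. Let $\ell_i=\ell_i(\theta)$ be the successive minima of $\mathcal T_\theta(1)$. A \emph{shortest vector} for $\theta$ is a primitive $v\in\mathcal T_\theta(\ell_1)$ with $v\cdot\theta\ge0$. We have $1\le\ell_1\le\ell_k\le\lambda$ and $\prod\ell_i\asymp\lambda^{k-1}$, hence $\ell_1\ell_2\gtrsim\lambda$. Also
\begin{equation}\label{count}
N_\theta(R)\asymp\prod_i\max(1,R/\ell_i)\asymp V(R)\,N^*_\theta(\lambda/R).
\end{equation}
The logarithm of the product is a convex function of $\log R$ with integer slopes. So for $R_1\le R\le R_2$ and $\delta=\operatorname{dist}(\sigma,\Z)$,
\begin{equation}\label{convex}
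\frac{N_\theta(R)}{R^\sigma}\ls\frac{N_\theta(R_1)}{R_1^\sigma}\Big(\frac{R_1}R\Big)^\delta+\frac{N_\theta(R_2)}{R_2^\sigma}\Big(\frac R{R_2}\Big)^\delta .
\end{equation}
The same holds for $N^*_\theta$. As $N_\theta(\lambda)\asymp\lambda$, we get $N_\theta(R)\ls R$ for $1\le R\le\lambda$.

\begin{lem}\label{slab}
For an integer $j\ge1$ and $R\ge1$,
\[\sum_{0\ne n\in\Z^k\cap\mathcal S_\theta(R)}|n|^{-j}\ls\log(2R)\big(1+R^{-j}N^*_\theta(R)\big).\]
\end{lem}
\begin{proof}
Let $1\le r\le R$. The lattice points of $\mathcal S_\theta(R)$ with $|n|\le r$ span a subspace $U$, of dimension $i$ say. If $i\le j$, there are $O(r^j)$ of them. In any case their number is comparable to the volume of $U\cap\mathcal S_\theta(R)\cap\{|z|\le r\}$ divided by the covolume of $U\cap\Z^k$. This volume is $\ls(r/R)^{i-1}\operatorname{vol}(U\cap\mathcal S_\theta(R))$. So for $i>j$ the number is $\ls(r/R)^jN_\theta^*(R)$. Now sum over $r$.
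\end{proof}

\subsection{Blocks}
A \emph{block of size $(R,\lambda)$} is a smooth function $g$ supported in $R/4\le|x|\le4R$, measured by
\[[g]_p=R^{-k/p}\sum_{|\alpha|+j\le L+k}(R/\lambda)^{|\alpha|}\|\partial^\alpha E^jg\|_p .\]
A \emph{tube function} $t_\theta$ is a block that is supported in $|x^\circ-\theta|\le1/\lambda$ and has $C^L$ norm at most $1$ in the coordinates $w=(x\cdot\theta/R,\ \lambda x'/R)$. Here $x'$ is the component of $x$ orthogonal to $\theta$. The next lemma is an atomic decomposition in the manner of \cite{FJ}.

\begin{lem}\label{tubes}
Every block can be written $g=\lambda^{k-1}\int_Sc(\theta)t_\theta\,d\theta$ with $c\ge0$ and $\|c\|_p\ls[g]_p$. If $g$ vanishes on $|x^\circ-\theta|\le1/\lambda$, then $c(\theta)=0$.
\end{lem}
\begin{proof}
Let $\chi_\theta(x)=C_\lambda\phi(\lambda(x^\circ-\theta))$, where $C_\lambda\asymp1$ is chosen so that $\lambda^{k-1}\int\chi_\theta\,d\theta=1$. Write $\chi_\theta g=c(\theta)t_\theta$, where $c(\theta)$ is the $C^L$ norm of $\chi_\theta g$ in the coordinates $w$. On the support $w_1\asymp1$, and $\partial_{w_1}=w_1^{-1}(E-w'\cdot\partial_{w'})$. By Sobolev's inequality, $c(\theta)$ is at most a constant times the mean of $\sum(R/\lambda)^{|\alpha|}|\partial^\alpha E^jg|$ over the tube. Apply the inequality of Jensen and integrate in $\theta$.
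\end{proof}

With $V=V(R)$, a tube function satisfies
\begin{equation}\label{decay}
|\wh t_\theta(\xi)|\ls V\,(1+R|\theta\cdot\xi|+R|\xi|/\lambda)^{-L}.
\end{equation}
Put $X_\theta=\sum_n|t_\theta(x+n)|$ and $Y_\theta=\sum_{m\ne0}|\wh t_\theta(y+m)|$. The two expansions of $T$ give
\begin{equation}\label{two}
|\Tr t_\theta(x,y)|\ls\min\big(X_\theta+V,\ Y_\theta+|t_\theta(x)|\big).
\end{equation}
The mean over $\theta$ of the right side of \eqref{decay} is $\ls V(R|\xi|)^{-1}(1+R|\xi|/\lambda)^{1-L}$, and $|y+m|\asymp|m|$ for $m\neq0$. Together with \eqref{count} this yields
\begin{equation}\label{XY}
X_\theta,\,Y_\theta,\,V\ls N_\theta(R);\qquad \int X_\theta\,d\theta\ls V,\quad\int Y_\theta\,d\theta\ls1\quad(1\le R\le\lambda).
\end{equation}
For $R\ge\lambda$ it yields $Y_\theta\ls\lambda(\lambda/R)^{L-k}$ and $\int Y_\theta\,d\theta\ls(\lambda/R)^{L-k}$. In that range $O(V)$ lattice points lie within bounded distance of the tube. Moreover $g(x)=0$ unless $R\ls1$. By H\"older's inequality, a block with $R\ge\lambda$ therefore satisfies, for $l\le L$,
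\begin{equation}\label{far}
\begin{gathered}
|\Tr g(x,y)|+\sum_{m\ne0}|\wh g(y+m)|\ls\lambda^{k-1+1/p}(\lambda/R)^{L-k}[g]_p,\\
\|g(x+\cdot)\|_{(l)}\ls\lambda^k(\lambda/R)^{l-k}[g]_p .
\end{gathered}
\end{equation}

\section{The Poisson formula for continuous homogeneous functions}
This section proves Theorem \ref{A}(1). By Lemma \ref{ident}, applied to $u$ and $\wh u$, it is enough to show that $\Tr u$ is continuous. By \eqref{sym} we may assume $\sigma\le k/2$. The hypothesis then forces $\sigma<2$.

\subsection{Reduction to absolute convergence}
Choose $\psi$ with $\wh\psi$ smooth, radial and supported in $\frac12\le|\xi|\le2$, and with $\int_0^\infty\wh\psi(\xi/t)\,dt/t=1$. Put $\psi_t=t^k\psi(t\,\cdot)$ and $G=\psi*u$, so that $\psi_t*u(x)=t^sG(tx)$. Regard $G_\lambda=\eta_\lambda G$ as a block of size $(\lambda,\lambda)$, and set
\[a_\lambda=\lambda^k[G_\lambda]_1,\qquad b_\lambda=\lambda^\sigma\|\wh G_\lambda\|_1=\|\eta\cdot(\psi_\lambda*u)\|_\A .\]
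The Fourier transform of each $\partial^\alpha E^jG$ is $\wh f$ times a test function on $\rko$. By Lemma \ref{wiener}, $\partial^\alpha E^jG\in L^1$. Hence $\sum a_\lambda<\infty$.

If $\sigma>0$, the same lemma applied to $\wh u$ shows that $f$ is locally in $\A$. Let $\tilde\eta$ be a test function on $\frac14<|x|<4$ that equals $1$ near the support of $\eta$. Then $b_\lambda\ls\|\psi_\lambda*(\tilde\eta f)\|_\A+\lambda^{-1}$, so $\sum b_\lambda<\infty$.

For $\lambda\ge2$ define the homogeneous function $f_\lambda(x)=\int_0^\infty t^sG_\lambda(tx)\,dt/t$. We have $\psi_t*u=t\partial_tu_t$, where $u_t$ is the convolution of $u$ with an approximate identity of width $1/t$. An integration by parts writes $\sum_{2\le\lambda\le\Lambda}f_\lambda(x)$ as an average of $u_t(x)$ over $t\asymp\Lambda/|x|$, minus an average over $t\asymp1/|x|$. Hence $f=\sum_{\lambda\ge1}f_\lambda$ locally uniformly, with $f_1$ smooth and homogeneous. We reset $a_1=1$.

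The block $\eta_Rf_\lambda$ of size $(R,\lambda)$ has $[\eta_Rf_\lambda]_1\ls R^{-\sigma}\lambda^{\sigma-k}a_\lambda$. Lemma \ref{tubes} applied to $G_\lambda$ (or a partition of unity, if $\lambda=1$) gives a positive measure $\mu_\lambda$ with
\begin{equation}\label{atoms}
f_\lambda=\int_Sh_\theta\,d\mu_\lambda(\theta),\qquad\mu_\lambda(S)\ls\lambda^{\sigma-1}a_\lambda .
\end{equation}
Here $h_\theta$ is homogeneous of degree $-s$, is supported in $|z^\circ-\theta|\le1/\lambda$, and satisfies $|h_\theta|\le1$ and $|\nabla h_\theta|\le\lambda$ on $S$.

Put $\phi_\lambda=\sum_{1\le R\le\lambda}\eta_R$ and write
\[u=\phi u+f^\flat+f^\sharp,\qquad f^\flat=\sum_\lambda\phi_\lambda f_\lambda,\qquad f^\sharp=\sum_\lambda\sum_{R>\lambda}\eta_Rf_\lambda .\]
By \eqref{far}, $\Tr f^\sharp$ is continuous and $\|f^\sharp\|_{(l)}<\infty$ for $l>k-\sigma$. The following proposition implies that $f^\flat\in L^1$ and that $\Tr f^\flat$ is continuous, and so it completes the proof.

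\begin{prop}\label{flat}
The series $\sum_n|f^\flat(x+n)|$ converges locally uniformly in $x$.
\end{prop}

From now on $z$ runs through $x+\Z^k$. For $\sigma\ne1$ we shall prove that, for some $c>0$,
\begin{equation}\label{goal}
\sum_{1/2\le|z|\le2\lambda}|f_\lambda(z)|\ls\begin{cases}a_\lambda&(\sigma<1),\\ a_\lambda+b_\lambda+\lambda^{-c}&(\sigma>1).\end{cases}
\end{equation}
The case $\sigma<1$ is immediate from \eqref{atoms} and $N_\theta(R)\ls R$.

\subsection{The case $1<\sigma<2$}
Here $k\ge3$. Let $\sigma'=k-\sigma>1$, let $\lambda$ be large, and put
\[H=\lambda^{1-1/\sigma},\qquad K=\lambda^{1/\sigma'},\qquad M=\lambda/K .\]
Then
\begin{equation}\label{small}
H/K,\quad H^2/\lambda,\quad K/\lambda,\quad H^\sigma K^{2-k}\quad\text{are negative powers of }\lambda .
\end{equation}
For $H/K$ this is the hypothesis $\sigma\sigma'<k$. The last exponent is $(\sigma-2)(\sigma'-1)/\sigma'$.

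We write $\la$ for an inequality that holds up to a factor $O(\lambda^{C\epsilon})$, where $C$ depends only on $k$. We take $\epsilon$ small compared with the exponents in \eqref{small}, and then $L$ large. With this choice, tails such as those of \eqref{decay} may be cut off at $\lambda^\epsilon$. The resulting errors are an arbitrarily large negative power of $\lambda$; we call them negligible and omit them.

Since $\wh G_\lambda=\wh{\eta_\lambda}*(\wh\psi\wh f)$, this function is negligible outside the annulus $\frac14\le|\xi|\le4$. In this subsection $\xi$ and $\xi'$ always lie in that annulus. On it we define
\[d\beta=\lambda^\sigma|\wh G_\lambda(\xi)|\,d\xi,\qquad W(\xi)=N_{\xi^\circ}(M)-1 .\]
The measure $\beta$ has mass at most $b_\lambda$. The function $W$ is the sum, over lattice points $0<|m|\le M$, of the indicator functions of
\[C_m=\{\xi:|m\wedge\xi^\circ|\le1/K\}.\]
The set $C_m$ lies within $O(1/(K|m|))$ of the line $\R m$. As $V(M)=K^{-\sigma}$, \eqref{count} and \eqref{convex} give
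\begin{equation}\label{Wdom}
\sum_{1\le R\le K}R^{-\sigma}N^*_{\xi^\circ}(R)\ls1+W(\xi).
\end{equation}

We also need the following estimate, in which $v$ runs through the lattice points with $0<|v|\le H$ and $|v\cdot\xi|\la H/\lambda$:
\begin{equation}\label{vsum}
\sum_v\Big((H/K)^{k-2}|v|^{2-k}+K^{1-\sigma}|v|^{-1}\Big)\ls\lambda^{-c}(1+W(\xi)).
\end{equation}
Indeed, by Lemma \ref{slab} the left side is
\[\la(H/K)^{k-2}+K^{1-\sigma}+\big(H^\sigma K^{2-k}+(H/K)^{\sigma-1}\big)H^{-\sigma}N^*_{\xi^\circ}(H),\]
and \eqref{small} and \eqref{Wdom} apply.

The next lemma is the heart of the proof. It says that $\wh G_\lambda$ cannot concentrate near the rational directions of height at most $M$.

\begin{lem}\label{key}
$\int W\,d\beta\ls\lambda^{-c}$ for some $c>0$.
\end{lem}
\begin{proof}
We split $G_\lambda$ into major and minor arcs, as in the circle method. For primitive $v$ with $|v|\le H$, put
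\[d_v=H/|v|,\qquad\chi_v(w)=\chi_1(w\cdot v^\circ/\lambda)\,\chi_2(|w\wedge v^\circ|/d_v).\]
Here $\chi_1$ is a test function on $(0,\infty)$ equal to $1$ on $[\frac14,4]$, and $\chi_2$ is a test function equal to $1$ on $[-4,4]$. Distinct primitive vectors $v,v'$ make an angle at least $1/(|v||v'|)$, and $H^2/\lambda$ is small. So the functions $\chi_vG_\lambda$ have disjoint supports. They and $G'=G_\lambda-\sum_v\chi_vG_\lambda$ are blocks of size $(\lambda,\lambda)$ with $[\,\cdot\,]_1\ls\lambda^{-k}$.

\emph{Minor arcs.} If $\ell_1(\theta)\le H$, with shortest vector $v$, then $\chi_v=1$ on the part of the support of $G_\lambda$ where $|w^\circ-\theta|\le1/\lambda$. So Lemma \ref{tubes} expresses $G'$ through tubes with $\ell_1(\theta)>H$. By \eqref{decay},
\[\lambda^\sigma\int W|\wh{G'}|\ls\sup_{\ell_1(\theta)>H}\ \lambda^\sigma\sum_m\operatorname{vol}\{\xi\in C_m:|\theta\cdot\xi|\la1/\lambda\}.\]
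The volume is $\la\lambda^{-1}(K|m|)^{2-k}$, and it is zero unless $|m\cdot\theta|\la M/\lambda$. Recall that $\lambda^{\sigma-1}=H^\sigma$. By Lemma \ref{slab} and \eqref{count}, the expression under the supremum is
\[\la H^\sigma K^{2-k}\big(1+M^{2-k}N^*_\theta(M)\big)\asymp H^\sigma K^{2-k}+(H/K)^\sigma N_\theta(K).\]
Now $R^{-\sigma}N_\theta(R)\asymp H^{-\sigma}$ both at $R=H$ and at $R=\lambda$. By \eqref{convex} the last term is $\ls(H/K)^\delta+(K/\lambda)^\delta$. So $G'$ contributes $O(\lambda^{-c})$.

\emph{Major arcs.} The tubes of $\chi_vG_\lambda$ have $|\theta\wedge v|\ls H/\lambda$. So by \eqref{decay}, $\wh{\chi_vG_\lambda}(\xi')$ is negligible unless $|v\cdot\xi'|\la H/\lambda$. Where this holds, we bound it by $|\wh\chi_v|*|\wh G_\lambda|$. The function $\wh\chi_v$ is $O(\lambda d_v^{k-1})$, and it is negligible outside the plate
\[P_v=\{\zeta:|\zeta|\la1/d_v,\ |\zeta\cdot v^\circ|\la1/\lambda\}.\]
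Therefore
\[\lambda^\sigma\int W|\wh{\chi_vG_\lambda}|\ls\int_{|v\cdot\xi|\la H/\lambda}\omega_v\,d\beta,\qquad\omega_v(\xi)=\lambda d_v^{k-1}\sum_m\operatorname{vol}\big(C_m\cap(\xi+P_v)\big).\]
Fix $\xi$ in the domain of integration, and suppose that $C_m$ meets $\xi+P_v$. Then
\[|m\cdot v|\la MH/\lambda+|v|/K\le2H/K,\]
so the integer $m\cdot v$ is zero. Also $|m\wedge\xi|\la|m|/d_v$, because $d_v\le K$. The intersection has extent $\la1/\lambda$ along $v$, extent $\la1/d_v$ along $m$, and extent $\ls1/(K|m|)$ in the other $k-2$ directions. Hence $\omega_v(\xi)\la(d_v/K)^{k-2}\sum|m|^{2-k}$, the sum being over these $m$.

Those with $|m|\le r$ lie in a symmetric convex subset of $v^\perp$ of volume $\la r^{k-1}d_v^{2-k}$, and $v^\perp\cap\Z^k$ has covolume $|v|$. According as they span $v^\perp$ or not, their number is $\la r^{k-1}d_v^{2-k}/|v|$ or $\ls r^{k-2}$. Summing over $r\le2M$ and using $MK^{2-k}=K^{1-\sigma}$, we get
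\[\omega_v(\xi)\la(H/K)^{k-2}|v|^{2-k}+K^{1-\sigma}|v|^{-1}.\]

Now sum over $v$ by \eqref{vsum} and add the minor arcs. The result is
\[\int W\,d\beta\ls\lambda^{-c}\Big(1+b_\lambda+\int W\,d\beta\Big).\]
The integral is finite and $b_\lambda$ is bounded, so the lemma follows.
\end{proof}

We now prove \eqref{goal}. Fourier inversion in the definition of $f_\lambda$ gives
\begin{equation}\label{dualbd}
|f_\lambda(z)|\ls|z|^{-\sigma}\int(1+\lambda|z^\circ\cdot\xi|)^{-L}\,d\beta(\xi).
\end{equation}
We divide the points $z$ into three classes.

(i) Let $|z|\le K$. The sum of $(1+\lambda|z^\circ\cdot\xi|)^{-L}$ over $|z|\asymp R$ is $\ls N^*_{\xi^\circ}(R)$. By \eqref{dualbd}, \eqref{Wdom} and Lemma \ref{key}, these points contribute $O(b_\lambda+\lambda^{-c})$.

(ii) Let $|z|>K$ and $\ell_1(z^\circ)\le\min(H,\lambda/|z|)$. A shortest vector $v$ for $z^\circ$ has $|v|\le H$ and $|z\wedge v|\le1$. The cosets of $\Z v$ in $x+\Z^k$ lie on lines that are at least $1/|v|$ apart. So the points $z$ belonging to a given $v$ lie in $O(1)$ cosets, and they satisfy $\sum|z|^{-\sigma}\ls K^{1-\sigma}/|v|$. For them the integrand of \eqref{dualbd} is negligible unless $|v\cdot\xi|\la H/\lambda$. By \eqref{vsum} and Lemma \ref{key}, this class contributes $O(\lambda^{-c})$.

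(iii) For the remaining points we use \eqref{atoms}. We must show that those in the support of $h_\theta$ have $\sum|z|^{-\sigma}\ls\lambda^{1-\sigma}$. For such points $\ell_1(z^\circ)\le2\ell_1$, where $\ell_1=\ell_1(\theta)$. If $\ell_1\ge H/2$, apply \eqref{convex} on $[H,\lambda]$. If $\ell_1<H/2$, then $|z|\ge R_1/2$ with $R_1=\lambda/\ell_1$. Since $\ell_1\le R_1\ls\ell_2$,
\[R_1^{-\sigma}N_\theta(R_1)\asymp\lambda^{1-\sigma}\ell_1^{\sigma-2}\le\lambda^{1-\sigma},\]
and we apply \eqref{convex} on $[R_1,\lambda]$. This proves \eqref{goal}.

\subsection{The case $\sigma=1$}
Now the lines in rational directions produce harmonic series. We separate their contribution and use the summability of $f$ a second time.

For primitive $v$, let $r_v$ be the power of $2$ in $[|v|^3,2|v|^3)$. Choose a coset of $\Z v$ in $x+\Z^k$ nearest to the line $\R v$, and let $\delta_v$ be its distance from that line. Let $Z_v$ be the set of its points with $z\cdot v>0$ and $|z|>r_v$. For a function $h$ on $S$ put
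\[P_{x,\lambda}h(z)=|z|^{-s}\sum_{v:\ z\in Z_v,\ \lambda\delta_v<|z|\le\lambda}h(v^\circ).\]
We claim that the functions $h_\theta$ of \eqref{atoms} satisfy
\begin{equation}\label{model}
\sum_z|\phi_\lambda h_\theta(z)-P_{x,\lambda}h_\theta(z)|\ls1 .
\end{equation}

We may assume that $\lambda$ is large. Let $v$ be a shortest vector for $\theta$. A primitive $w$ that contributes to $P_{x,\lambda}h_\theta$ lies in $\mathcal T_\theta(|w|)$ and has $|w|\le\lambda^{1/3}<\ell_2$. So it equals $v$, and then $|v|=\ell_1$. By \eqref{count},
\[N_\theta(R)/R\ls1/R+1/\ell_1+R/\lambda\qquad(1\le R\le\lambda).\]
It follows that both terms of \eqref{model} have $\ell^1$ norm $O(1+\ell_1^{-1}\log2\ell_1)=O(1)$ outside the range $2\ell_1^3<|z|\le\lambda/(5\ell_1)$.

Within that range, a point of the support of $h_\theta$ is at distance at most $2/(5|v|)$ from $\R v$, so it belongs to $Z_v$. On $Z_v$ we have $|z^\circ\wedge v^\circ|=\delta_v/|z|$, and this quantity varies by at most $2/\lambda$ on the support of $h_\theta$. So the points of the support with $|z|\le\lambda\delta_v$ fill $O(1)$ dyadic shells, and they contribute $O(1)$. At the points of $Z_v$ with $|z|>\lambda\delta_v$, the difference in \eqref{model} is $O(\lambda\delta_v|z|^{-2})$, and this sums to $O(1)$. The claim is proved.

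Put $P_x=\sum_\lambda P_{x,\lambda}f_\lambda$. By \eqref{atoms} and \eqref{model}, $f^\flat-P_x$ is a sum of sequences that have $\ell^1$ norm $O(a_\lambda)$ and are supported in $|z|\le2\lambda$. So only the tails of $P_x$ remain to be estimated.

Let $U_v(r)=\sum_{\lambda\ge r}f_\lambda(v^\circ)$, with $U_v(\infty)=0$. The contribution of $v$ to $P_x(z)$, for $z\in Z_v$, is $|z|^{-s}(U_v(|z|)-U_v(|z|/\delta_v))$ if $\delta_v<1$, and is zero otherwise. Hence
\[\sum_{|z|>\rho}|P_x(z)|\ls\sum_v|v|^{-1}\sum_{r>\max(\rho,r_v)}|U_v(r)| .\]
The right side does not depend on $x$, and for $\rho=0$ it is $\asymp\|P_0\|_{\ell^1}$. So it is enough to show that $P_0\in\ell^1$.

We know that $f$ is summable, that $\|f^\sharp\|_{(l)}<\infty$, and that $f^\flat-P_0\in\ell^1$. So $\sum P_0(n)e(n\cdot y)$ is t-summable for all $y\notin\Z^k$. Two points $z,z'$ of the support of $P_0$ on different rays make an angle at least $(|z||z'|)^{-1/3}$. So only finitely many such pairs lie within a given distance of each other.

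Fix a finitely supported $c\ne0$ with $c*P_0\in\ell^1$. Consider the rays for which $|v|$ exceeds the diameter of the support of $c$. With finitely many exceptions, the translates of $c$ that their points contribute to $c*P_0$ meet no other translate. So $P_0$ is absolutely summable on the union of these rays.

Finitely many rays remain. By the same separation, the restriction of $P_0$ to any one of them inherits the t-summability. Its Fourier series is thus locally in $\A$ off $\Z^k$. It is a function of $v\cdot y$ alone and $k\ge2$, so it is locally in $\A$ everywhere, and hence absolutely convergent. This proves Proposition \ref{flat} and Theorem \ref{A}(1).\qed

\section{Failure of the Poisson formula}
We prove Theorem \ref{A}(2). With $\sigma'=k-\sigma$, the hypothesis reads $(\sigma-1)(\sigma'-1)>1$. It implies $\sigma,\sigma'>1$.

Let $\gamma(x)=\exp(-\pi|x|^2)$. For large real $R$ and $M$ define the homogeneous functions
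\begin{align*}
f^s_{R,M}(z)&=MR^{1-k}\sum_{n\in\Z^k}\gamma(n/R)\int_0^\infty t^{s-1}\gamma(M(tz-n))\,dt,\\
p^s_R(z)&=|z|^{-s}R^{1-k}\sum_{n\in\Z^k\cap\R_{>0}z}|n|^{s-1}\gamma(n/R).
\end{align*}
As sequences on $\Z^k$, they are given the value $0$ at the origin. Put $q=(1+(RM)^{-2})^{1/2}$. The classical Poisson formula and the identity
\[\gamma(y/M)\gamma(R(y-m))=\gamma\big(m/(qM)\big)\,\gamma\big((R/q)(q^2y-m)\big)\]
show that
\begin{equation}\label{selfdual}
\wh{f^s_{R,M}}=q^{2s-k}f^{k-s}_{qM,\,R/q}.
\end{equation}
The next lemma shows that, in a suitable range, the values of $f^s_{R,M}$ on the lattice hardly depend on $M$. By \eqref{selfdual}, those of its transform then hardly depend on $R$.

\begin{lem}\label{comb}
Let $1<\sigma<k-1$.
\begin{enumerate}
\item On $S$, both $f^s_{R,M}$ and $p^s_R$ are $O(R^{1-\sigma'})$.
\item $\|p^s_R\|_{\ell^1}+\|R\,\partial_Rp^s_R\|_{\ell^1}\ls1$, and $\sum_zp^s_R(z)$ has a nonzero limit as $R\to\infty$.
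\item $\|f^s_{R,M}-p_R^s\|_{(k)}\ls RM^{1-\sigma}+M^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_n$ be the $n$-th term of $f^s_{R,M}$. The term $g_0$ is a constant times $M^{1-s}R^{1-k}|z|^{-s}$, and it obeys the bounds in (1) and (3). For $n\ne0$ put $w_n=R^{1-k}|n|^{\sigma-1}\gamma(n/R)$ and $\lambda_n=M|n|$. For $z\in S$ we have $|tz-n|\gtrsim|t-|n||+|n||z-n^\circ|$. Hence
\begin{equation}\label{gn}
|\partial^\alpha g_n(z)|\ls w_n|z|^{-\sigma}(\lambda_n/|z|)^{|\alpha|}(1+\lambda_n|z^\circ-n^\circ|)^{-L}.
\end{equation}
The last factor is at most $(1+|n\wedge z^\circ|)^{-L}$, and summation over $n$ gives (1).

Next,
\[\sum_zp_R^s(z)=\zeta(s)R^{1-k}\sum_{n\ne0}\gcd(n)^s|n|^{-1}\gamma(n/R).\]
The terms with $\gcd(n)=j$ total $O(j^{-\sigma'})$ in absolute value, also after $R\partial_R$ is applied. This gives the bounds in (2). By dominated convergence the limit is
\[\frac{\zeta(s)\zeta(k-s)}{\zeta(k)}\int|x|^{-1}\gamma(x)\,dx,\]
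which is not zero since $\sigma,\sigma'>1$.

For (3), note that $\sum_nw_n\lambda_n^{1-\sigma}\ls RM^{1-\sigma}$. By \eqref{gn},
\[\|(1-\phi(\cdot/\lambda_n))g_n\|_{(k)}\ls w_n\sum_{\rho\gtrsim\lambda_n}\rho^k\lambda_n^{1-k}\rho^{-\sigma}(\lambda_n/\rho)^k\ls w_n\lambda_n^{1-\sigma}.\]
So we may replace $g_n$ by $\phi(\cdot/\lambda_n)g_n$. On the ray $\R_{>0}n$, the function $g_n$ equals the $n$-th term of $p^s_R$ times $1+O(1/M)$, and the cutoff changes it by $O(w_n\lambda_n^{1-\sigma})$ in $\ell^1$. By the proof of (2), these errors are acceptable. On the opposite ray, \eqref{gn} gives $O(w_n\lambda_n^{-L})$.

The pairs with $n\wedge z\ne0$ remain. We claim that
\[\#\{(n,z)\in\Z^k\times\Z^k:|n|\le r,\ |z|\le\rho,\ 0<|n\wedge z|\le B\}\ls r\rho B^{k-1}.\]
We may assume $|n_1|=\max|n_i|$. Fix $n_1$ and $z_1$, and let $j$ be their greatest common divisor. The numbers $n_1z_i-z_1n_i$ $(i\ge2)$ are multiples of $j$, are at most $B$ in size, and are not all zero. So $j\le B$, and each of them takes $O(B/j)$ values. Each value fixes $n_i$ modulo $n_1/j$, which leaves $O(j)$ choices of $(n_i,z_i)$. The claim follows.

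By the claim and \eqref{gn}, the pairs with $|n|\asymp r$ and $|z|\asymp\rho$ contribute
\[\ls R^{1-k}r^{\sigma-1}(1+r/R)^{-L}\rho^{-\sigma}\cdot r\rho\,(\rho/M)^{k-1}.\]
The sum over $\rho\ls Mr$, and then over $r$, is $O(RM^{1-\sigma})$.
\end{proof}

By hypothesis we can choose $\kappa$ with $1/(\sigma-1)<\kappa<\sigma'-1$. Put $R_j=2^j$, $M_j=2^{\kappa j}$, and
\[u=\sum_{j\ge J}\big(f^s_{R_j,M_j}-f^s_{R_j,M_{j+1}}\big).\]
By Lemma \ref{comb}(1) and \eqref{selfdual}, this series and its Fourier transform converge uniformly on $S$. So $u$ is a homogeneous distribution with $f$ and $\wh f$ continuous.

For the pairs $(R,M)$ that occur, the numbers $RM^{1-\sigma}$, $MR^{1-\sigma'}$, $1/R$, $1/M$ and $q-1$ are all $O(2^{-cj})$. Apply Lemma \ref{comb} with $s$ and with $k-s$. In $f$, the main terms $p^s_{R_j}$ cancel in pairs. In $\wh f$, the main terms $p^{k-s}_{M_j}-p^{k-s}_{M_{j+1}}$ telescope, and $p^{k-s}_{M_j}\to0$ pointwise. Therefore
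\[\|f\|_{(k)}\ls2^{-cJ},\qquad\|\wh f-p^{k-s}_{M_J}\|_{(k)}\ls2^{-cJ}.\]
In particular $f$ and $\wh f$ are summable. The right side of \eqref{hsum} is bounded by a multiple of $\|\cdot\|_{(k)}$, and on homogeneous $\ell^1$ sequences it is the ordinary sum. So $\Sh f\to0$ as $J\to\infty$, while $\Sh\wh f$ has a nonzero limit by Lemma \ref{comb}(2). Any large $J$ proves Theorem \ref{A}(2).\qed

\section{The Poisson formula for finite smoothness}
We prove the three parts of Theorem \ref{B} in turn. Let $u\in\HH^\tau_p(\sigma)$. Take the Littlewood--Paley pieces of $\eta\cdot f(R\,\cdot)$, multiply them by the cutoff $\tilde\eta$ of \S4.1, and rescale. The commutator of $E$ with a Littlewood--Paley operator is an operator of the same kind. So $\eta_Rf=\sum_\lambda g_{R,\lambda}$, where $g_{R,\lambda}$ is a block of size $(R,\lambda)$ and
\begin{equation}\label{LP}
[g_{R,\lambda}]_p\ls R^{-\sigma}\lambda^{-\tau}\quad(R\ge1),\qquad[g_{R,\lambda}]_p\ls R^{-C}\lambda^{-\tau}\quad(R<1).
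\end{equation}
Lemma \ref{tubes} gives $\|g\|_\infty\ls\lambda^{(k-1)/p}[g]_p$, so $f$ is continuous if $\tau>\tau_0$. We write $p'$ for the conjugate exponent.

\subsection{Regularity of $\Tr u$}
Multiplication by $x_j$ maps $\HH^\tau_p(\sigma)$ to $\HH^\tau_p(\sigma-1)$. For $\tau>1$, differentiation maps it to $\HH^{\tau-1}_p(\sigma+1)$. Moreover $a+\tau_0(\sigma+a-b)\le\tau_\nu(\sigma)$ for integers $a,b\ge0$ with $a+b\le\nu$. By \eqref{weyl} it is therefore enough to treat $\nu=0$.

We average over $\theta$ with the help of the successive minima, in the spirit of \cite{EMM}. Let $1\le r\le\lambda$. Summing over the possible short vectors gives
\begin{equation}\label{tails}
\operatorname{meas}\{\ell_1\le r\}\ls\sum_{0<|n|\le r}\Big(\frac r{\lambda|n|}\Big)^{k-1}\ls V(r).
\end{equation}
If $\ell_k\ge r$, then $\mathcal S_\theta(C\lambda/r)$ contains a nonzero lattice point. Hence
\[\operatorname{meas}\{\ell_k\ge r\}\ls\sum_{0<|m|\le C\lambda/r}(r|m|)^{-1}\ls1/V(r).\]
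Note also that $V(\ell_1)\ls1\ls V(\ell_k)$.

Put $R_0=\lambda^{1-1/k}$, so that $V(R_0)=1$. Define $\Phi(r)=r^{-\sigma}V(r)^{1/p'}$ on $[1,R_0]$ and $\Phi(r)=r^{-\sigma}V(r)^{1/p}$ on $[R_0,\lambda]$. The maximum of $\Phi$ is attained at $1$, $R_0$ or $\lambda$. These points correspond to the three entries of $\tau_0$, and $\lambda^{k-1}\max\Phi=\lambda^{\tau_0}$.

Let $1\le R\le\lambda$. We estimate $R^{-\sigma}\Tr t_\theta(x,y)$ in $L^{p'}(d\theta)$ by means of \eqref{two} and \eqref{XY}.
\begin{itemize}
\item Where $\ell_1\ge R$, we use $X_\theta+V$. It is $O(1)$ there and has integral $O(V)$. The norm is $\ls\Phi(R)$.
\item Where $\ell_k\le R$, we use $Y_\theta+1$. It is $O(V)$ there and has integral $O(1)$. The norm is $\ls\Phi(R)$.
\item Elsewhere, \eqref{convex} gives $R^{-\sigma}N_\theta(R)\ls\ell_1^{-\sigma}+\ell_k^{-\sigma}V(\ell_k)$. By the measure estimates, the norm is $\ls\sum_r\Phi(r)$.
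\end{itemize}
By Lemma \ref{tubes} and \eqref{LP},
\[\sum_{1\le R\le\lambda}\sup|\Tr g_{R,\lambda}|\ls\lambda^{\tau_0-\tau}\log^2(2\lambda).\]
By \eqref{far}, the sum over $R>\lambda$ is $O(\lambda^{\tau_0-\tau})$. So $\Tr u-\Tr(\phi u)$ is the sum of a locally uniformly convergent series of continuous functions. This proves part (1).

\subsection{t-summability}
Let $\tau>\tau_*$. For $1\le R\le\lambda$, \eqref{XY} gives $\|X\|_{p'}\ls V^{1/p'}R^{1/p}$. Hence
\[\sum_n|g_{R,\lambda}(x+n)|\ls\lambda^{k-1-\tau}R^{1/p-\sigma}V(R)^{1/p'}\le\lambda^{(k-1)/p-\tau}+\lambda^{k-\sigma-\tau}.\]
With \eqref{far} for $R>\lambda$, this shows that $\|((1-\phi)f)(x+\cdot)\|_{(l)}<\infty$ for $l>k-\sigma$. So the series in \eqref{Pa} is t-summable.

For the other series put $\kappa=\max\{k/2,\,1+(k-2)/p\}$ and $R_+=\max(R,1)$. We claim that for $0<R\le\lambda$ and $g=\lambda^{k-1}\int c(\theta)t_\theta\,d\theta$,
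\begin{equation}\label{bern}
\sum_{m\ne0}|\wh g(y+m)|\ls\lambda^\kappa R_+^{k-\kappa}\|c\|_p .
\end{equation}
For $p=1$ this follows from $Y_\theta\ls R_+$. For $p\ge2$ we follow Bernstein's classical argument. Parseval's formula gives $\sum_m|\wh h(y+m)|^2\ls R_+^k\|h\|_2^2$ for $h$ supported in $|x|\le4R$. By Cauchy--Schwarz with the weight $(1+R|y+m|/\lambda)^k$, the left side of \eqref{bern} is
\[\ls(\lambda/R)^{k/2}R_+^{k/2}\sum_{|\alpha|\le k}(R/\lambda)^{|\alpha|}\|\partial^\alpha g\|_2\ls(\lambda R_+)^{k/2}\|c\|_2 .\]
For $1<p<2$, fix the $t_\theta$ and apply the Riesz--Thorin theorem in $c$.

By \eqref{bern}, \eqref{LP} and \eqref{far}, the sum $\sum_{R\ge1}\sum_\lambda\sum_{m\ne0}|\wh g_{R,\lambda}(y+m)|$ converges locally uniformly in $y\in D$. In particular $\wh f$ is continuous and of polynomial growth.

It remains to treat $\phi u$. For large $l$, the distribution $(1-e(x_i))^l\phi u$ is the sum of the blocks $(1-e(x_i))^lg_{R,\lambda}$ with $R<1$, because a high power of $1-e(x_i)$ kills any given distribution supported at $0$. These blocks have $[\,\cdot\,]_p\ls R^{l-C}\lambda^{-\tau}$. By \eqref{bern}, $\|\wh{\phi u}(y+\cdot)\|_{(l)}<\infty$. So the series in \eqref{Pb} is t-summable. Part (1) and Lemma \ref{ident} now give part (2).

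\subsection{Sharpness}
Let $\B$ be the Banach space of homogeneous functions $f$ of degree $-s$ that are locally in $B^\tau_{p,q}$. Each of them extends to a distribution. Two extensions differ by an element of $\HH$, so the choice does not affect (1) or (2).

Call a family $(f_\lambda)$ of smooth homogeneous functions \emph{normalized} if $\|\partial^\alpha f_\lambda\|_{L^p(S)}\le C_\alpha\lambda^{|\alpha|-\tau}$ for all $\alpha$. Since $\tau>0$, such a family satisfies the standard bound
\begin{equation}\label{besov}
\Big\|\sum\epsilon_\lambda f_\lambda\Big\|_\B\ls\|\epsilon\|_{\ell^q}.
\end{equation}
We put $\phi_{\lambda,\theta}(x)=|x|^{-s}\phi(\lambda(x^\circ-\theta))$. In (b), (c) and (e) below, $\lambda$ runs through $J$ large powers of $2$, and we reach the contradiction $J\ls J^{1/q}$.

Suppose first that $\tau=\tau_\nu$ and that $\Tr u$ is $C^\nu$ for all $f\in\B$. For $x\notin\Z^k$,
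\[e(y_1)\Tr u(x+e_1,y)-\Tr u(x,y)=f(x)-e(y_1)f(x+e_1).\]
Integrating against a suitable test function of $y$, we see that $f$ is $C^\nu$ off $\Z^k$, and hence on $\rko$. If $\sigma<k$, we take $u=f$, and \eqref{sym} gives the same conclusion for $\wh f$.

(a) Let $\tau=\nu+(k-1)/p$. By \eqref{besov}, $(x_2/|x|)^\nu\sum_jj^{-1}\phi_{2^j,e_1}$ lies in $\B$. It is not $C^\nu$ at $e_1$, a contradiction.

For the other two entries of $\tau_\nu$ we may assume $\nu=0$. Indeed, a function $g$ of degree $\nu-s$ equals $\sum_ix_i^\nu f_i$ with $f_i=x_i^\nu g/\sum_jx_j^{2\nu}$, and \eqref{weyl} applies. In both cases $\sigma<k$, because $\tau>0$. Let $Q=[-\frac12,\frac12]^k$. The closed graph theorem gives
\begin{equation}\label{cg}
\sup_{Q\times Q}|\Tr f|+\sup_S|f|+\sup_S|\wh f|\ls\|f\|_\B .
\end{equation}

(b) Let $\tau=k-\sigma-1+1/p$. Take a nonzero test function $\chi\ge0$ on $(1,2)$, and put $f_\lambda(\omega)=\lambda^{1/p-\tau}(\lambda\omega_1)^{k-s}\chi(\lambda\omega_1)$ on $S$. This family is normalized. The value $\wh f_\lambda(e_1)$ is a fixed nonzero multiple of $\int_Sf_\lambda(\omega)\omega_1^{s-k}\,d\omega$, so $|\wh f_\lambda(e_1)|\asymp1$. With suitable unimodular $\epsilon_\lambda$, \eqref{besov} and \eqref{cg} give $J\ls J^{1/q}$.

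(c) Let $\tau=(k-1)(k-\sigma)/k$. We may assume $\sigma>0$, since otherwise (b) applies. By \eqref{tails}, for small $c$ there is a $3/\lambda$-separated set $\Xi_\lambda$ of $\gtrsim\lambda^{k-1}$ directions with $\ell_1(\theta)>2cR_0$. The sums of the functions $\lambda^{-\tau}\phi_{\lambda,\theta}$ over $\Xi_\lambda$, with any unimodular coefficients, are normalized. We choose the coefficients separately at each point and for each term of \eqref{cg}. This gives
\[\sum_\lambda\lambda^{-\tau}\sum_{\theta\in\Xi_\lambda}|T\phi_{\lambda,\theta}(x,y)|\ls J^{1/q}\big(1+|x|^{-\sigma}+|y|^{\sigma-k}\big)\quad\text{on }Q\times Q .\]
The right side has integral $O(J^{1/q})$. On the other hand, the Fourier coefficients of $T\phi_{\lambda,\theta}(x,\cdot)$ are the numbers $\phi_{\lambda,\theta}(x+n)$, and $\mathcal T_\theta(cR_0)$ injects into $\R^k/\Z^k$. Therefore
\[\iint_{Q\times Q}|T\phi_{\lambda,\theta}|\ge\int_Q\sup_n|\phi_{\lambda,\theta}(x+n)|\,dx\ge\int_{\mathcal T_\theta(cR_0)}|\phi_{\lambda,\theta}|\gtrsim R_0^{-\sigma}.\]
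As $\lambda^{k-1-\tau}R_0^{-\sigma}=1$, we get $J\ls J^{1/q}$. So $\tau_\nu$ is sharp.

Now let $\tau=\tau_*$, and suppose that the conclusion of (2) holds for all $f\in\B$.

(d) Let $\tau=k-\sigma$. Let $h$ be smooth and homogeneous of degree $-s$, supported in $x_1\ge|x|/2$, with $h(e_1)=1$. Put $\lambda_j=2^{j^2}$. By \eqref{besov},
\[f(x)=h(x)\sum_{j\ge1}j^{-1}\lambda_j^{-\tau}e(\lambda_jx_2/x_1)\]
lies in $\B$. Since $F_f(0,e_2/2)$ is t-summable, $c*f\in\ell^1$ for some finitely supported $c$ with $\sum c(n)(-1)^{n_2}\ne0$. We may replace $c$ by $\Delta_2^lc$, with $l>\tau$.

Consider the ball $|n-2\lambda_je_1|\le\delta\lambda_j$, with $\delta$ small and $j$ large. On it the gradient of $\lambda_jx_2/x_1$ is close to $e_2/2$. So the $j$-th term contributes to $c*f(n)$ an amount of size $\gtrsim j^{-1}\lambda_j^{-k}$. The $i$-th term contributes $O(\lambda_j^{-k}(\lambda_i/\lambda_j)^{l-\tau})$ if $i<j$, and $O(\lambda_j^{-k}(\lambda_j/\lambda_i)^\tau)$ if $i>j$. Hence the sum of $|c*f|$ over the ball is $\gtrsim1/j$, which contradicts $c*f\in\ell^1$.

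(e) Finally let $\tau>k-\sigma$. Then $\tau=(d+1)/2+(k-1-d)/p$ with $d=1$ or $d=k-1$, and $\sigma>0$. After subtraction of a smooth homogeneous function, each $f\in\B$ extends to a homogeneous distribution \cite[\S3.2]{H}. Its transform is summable by assumption. By Lemma \ref{wiener}, $f$ is locally in $\A$. The closed graph theorem gives $\|\eta|x|^sf\|_\A\ls\|f\|_\B$.

Let $\Xi_\lambda$ be a maximal $1/\lambda$-separated subset of a great $d$-sphere in $S$. For any signs, the functions $f_\lambda=\lambda^{-(d+1)/2}\sum_{\Xi_\lambda}\pm\phi_{\lambda,\theta}$ are normalized. The function $\eta|x|^s\phi_{\lambda,\theta}$ is nonnegative. So its transform has size $\gtrsim\lambda^{1-k}$ when $|\xi\cdot\theta|\le c$ and $|\xi|\le c\lambda$. For small $c'$, every $\xi$ with $|\xi|\le c'\lambda$ meets this condition for $\gtrsim\lambda^{d-1}$ points $\theta\in\Xi_\lambda$. Take the signs at random and apply Khintchine's inequality on each shell $c'\lambda/2<|\xi|\le c'\lambda$. The expected value of $\|\eta|x|^s\sum f_\lambda\|_\A$ is then
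\[\gtrsim\sum_\lambda\lambda^k\cdot\lambda^{-(d+1)/2}\cdot\lambda^{1-k}\cdot\lambda^{(d-1)/2}=J .\]
Once more $J\ls J^{1/q}$. This completes the proof of Theorem \ref{B}.\qed

\begin{thebibliography}{99}
\bibitem{BR} Bernstein, J. and Reznikov, A. ``Sobolev norms of automorphic functionals'' Int. Math. Res. Not. 2002, no. 40, 2155--2174.
\bibitem{BB} Buchheit, A. A. and Busse, J. K. ``Computation of anisotropic singular sums from high-order derivatives of Epstein zeta functions'' arXiv:2609.28282.
\bibitem{BK} Buchheit, A. A. and Ke{\ss}ler, T. ``Singular Euler--Maclaurin expansion on multidimensional lattices'' arXiv:2102.10941.
\bibitem{C} Cassels, J. W. S. ``An Introduction to the Geometry of Numbers'' Springer, 1959.
\bibitem{EMM} Eskin, A., Margulis, G. and Mozes, S. ``Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture'' Ann. of Math. 147 (1998), 93--141.
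\bibitem{FJ} Frazier, M. and Jawerth, B. ``Decomposition of Besov spaces'' Indiana Univ. Math. J. 34 (1985), 777--799.
\bibitem{H} H\"ormander, L. ``The Analysis of Linear Partial Differential Operators I'' Springer, 1990.
\bibitem{KL} Kahane, J.-P. and Lemari\'e-Rieusset, P.-G. ``Remarques sur la formule sommatoire de Poisson'' Studia Math. 109 (1994), 303--316.
\bibitem{K} Katznelson, Y. ``Une remarque concernant la formule de Poisson'' Studia Math. 29 (1967), 107--108.
\bibitem{MS} Miller, S. D. and Schmid, W. ``The highly oscillatory behavior of automorphic distributions for $SL(2)$'' arXiv:math/0402382.
\bibitem{N} Nori, M. V. ``Summation and the Poisson formula'' arXiv:1204.3533.
\bibitem{ST} Saucedo, M. and Tikhonov, S. ``Poisson summation formula in weighted Lebesgue spaces'' arXiv:2412.07661.
\bibitem{TV} Tao, T. and Vu, V. ``Additive Combinatorics'' Cambridge University Press, 2006.
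\bibitem{T} Triebel, H. ``Theory of Function Spaces'' Birkh\"auser, 1983.
\end{thebibliography}
\end{document}
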